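\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\def\cS{\mathcal{S}}
\def\oS{\overline{\mathcal{S}}}
\def\cM{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\cY{\mathcal{Y}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\sP{\mathsf{P}}
\def\Star{\mathsf{Star}}
\def\Ban{\mathsf{Ban}}
\def\Kite{\mathsf{Kite}}
\def\Tri{\mathsf{Tri}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

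\begin{document}
\title{Half-canonical nets and Chiodo classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every genus, the class of the closure of the locus of odd spin curves whose theta characteristic has at least three sections. This locus has codimension three and is the first of Harris' loci after the theta-null divisor. Its class in the rational Chow ring is a cubic expression in Chiodo classes plus eight boundary terms, with coefficients independent of the genus. The proof uses intersection theory on the cone of spin sections. As a consequence, the corresponding locus in the moduli space of stable curves has an explicit tautological class. In genus six, this is the class of the closure of the locus of plane quintics.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Setting and motivation}
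Let $\cS_g$ be the moduli stack of smooth complex curves $C$ of genus $g$ with a theta characteristic $L$. The parity of $h^0(C,L)$ is constant in families \cite{Ati,Mum71}, and it splits $\cS_g$ into an even and an odd component $\cS_g^\pm$. The number $h^0(C,L)$ itself jumps along the loci
\[
\cS_g^r\coloneqq\{(C,L)\mid h^0(C,L)\geq r+1,\ h^0(C,L)\equiv r+1 \bmod 2\}.
\]
Harris \cite{Har} proved that their components have codimension at most $\binom{r+1}{2}$. For $r=1,2$ the locus is non-empty exactly when $g\geq 2r+1$, and Teixidor i Bigas \cite{Tei87} proved that it then has pure codimension $\binom{r+1}{2}$.

We write $\oS_g^r$ for the closure of $\cS_g^r$ in the moduli stack of stable spin curves, and $\oM_g^r$ for its image in $\oM_g$. A basic enumerative problem is to determine the classes of these cycles. For $r=1$ this was done by Teixidor i Bigas \cite{Tei88} on $\oM_g$ and by Farkas \cite{Far} on $\oS_g^+$, where the answer is a main ingredient in the study of the Kodaira dimension. To our knowledge, no formula for general $g$ was available for any $r\geq2$. In this paper we solve the problem for $r=2$, the case of \emph{half-canonical nets}. We do not treat $r\geq3$.

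\subsection*{Earlier work}
The following was known about the case $r=2$.
\begin{itemize}
\item Over smooth curves, $\cS_g^2$ is a skew-symmetric degeneracy locus of the expected codimension. Its class is therefore given by the Pfaffian formulas of \cite{JLP,HT,DP}.
\item The locus $\oM_5^2$ is the hyperelliptic locus. Its class is tautological \cite{FP} and was determined by computer in \cite{SvZ}. The Chow ring of the open stack $\cS_5^-$ is studied in \cite{Car}.
\item The locus $\oM_6^2$ is the closure of the locus of plane quintics. Its boundary divisors were found by Deopurkar \cite{Deo}.
\item General results imply that $[\oM_g^2]$ is tautological in the Chow ring for $g\leq7$ \cite{CL}, and in cohomology for $g\geq10$ \cite{CLP}. They do not give a formula.
\end{itemize}
The Pfaffian formula does not compute the class of the closure. Indeed, on stable spin curves the condition $h^0\geq3$ also cuts out components contained in the boundary. Some of these have codimension two, and there are embedded components as well.

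\subsection*{Chiodo classes and boundary strata}
Chow groups are taken with rational coefficients. Let $\cL$ be the universal spin bundle on the universal curve $\pi$. Chiodo \cite{Chi} computed the Chern character of $R\pi_*\cL$. We set
\[
\theta\coloneqq-\tfrac12\ch_1(R\pi_*\cL),\qquad \sP\coloneqq\tfrac13\theta^3+\ch_3(R\pi_*\cL).
\]
The class $\sP$ is the one predicted by the Pfaffian formula. Explicit expressions for both classes are recalled in Section \ref{sec:push}.

A \emph{signed graph} $\Gamma$ is a connected graph with numbered vertices, each carrying a sign. Choose genera for the vertices which make $\Gamma$ a stable graph of genus $g$. This determines a stratum of spin curves, in which the edges are Neveu--Schwarz nodes and the signs are the parities of the pieces (see Section \ref{sec:moduli}). On this stratum, $\theta_i$ is the class $\theta$ of the vertex $i$, and $\psi_{ij}$ is the cotangent class of the coarse curve at the branch on $i$ of the edge $ij$. We denote by
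\[
[\Gamma\mid\alpha]
\]
the push-forward of a class $\alpha$ to $\oS_g$, summed over all choices of genera. We do not divide by automorphisms, and we abbreviate $[\Gamma\mid1]$ to $[\Gamma]$.

A chain with consecutive vertices $1,2,\dots$ is denoted by its sequence of signs. We need four more graphs:
\begin{itemize}
\item $\Star$ is an even vertex joined by one edge to each of three odd vertices;
\item $\Ban$ is an even vertex $1$ joined by two edges to an odd vertex $2$;
\item $\Kite$ has three odd vertices, with one edge between $1$ and $2$ and two edges between $2$ and $3$;
\item $\Tri$ is a cycle of three odd vertices.
\end{itemize}

\subsection*{Statement of the main result}
Put $\chi_{ij}\coloneqq\theta_i+4\theta_j+\tfrac12\psi_{ij}+\tfrac32\psi_{ji}$.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $g\geq2$, the following holds in $A^3(\oS_g^-)$:
\begin{align*}
[\oS_g^2]=\sP&-[{+}{-}\mid\theta_1\chi_{12}]+[{-}{-}{-}\mid\chi_{23}]+4\,[{+}{+}{-}\mid\theta_1]-4\,[{-}{-}{+}{-}]-\tfrac13[\Star]\\
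&-\tfrac12[\Ban\mid\theta_1]+\tfrac12[\Kite]+\tfrac13[\Tri].
\end{align*}
\end{theorem}

For $g\leq4$ the left-hand side vanishes, and the theorem is a relation.

\subsection*{Outline of the proof}
We work on the projectivized cone of sections of $\cL$. Holmes, Politopoulos and Sauvaget \cite{HPS} compared cones of spin sections with Chiodo classes in order to compute the classes of spin components of strata of differentials. Here we use that, away from codimension four, the main component of the projectivized cone is the blow-up of the scheme $\{h^0\geq3\}$. We show that $\sP$ is the push-forward of $\xi^2\cap[E]$, where $E$ is the exceptional divisor and $\xi=c_1(\cO(1))$. The components of $E$ over $\oS_g^2$ contribute the class we want. The others lie over six types of boundary loci. We find these loci by a dimension estimate based on Wronskians, and we compute their multiplicities by sewing sections across nodes.

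\subsection*{Consequence for the moduli space of curves}
Theorem \ref{thm:main} can be pushed forward term by term. The result is shortest on curves of compact type. Let $N_h^\pm\coloneqq2^{h-1}(2^h\pm1)$. For a signed tree $\Gamma$, let $\{\Gamma\mid\alpha\}$ be the sum, over all choices of genera, of the push-forward of $\alpha$ under the gluing map to $\oM_g$, weighted by $\prod_vN_{g(v)}^{\mathrm{sign}(v)}$. Let $\ell_i$ be the class $\lambda_1$ of the vertex $i$, and put $\widetilde\chi_{ij}\coloneqq\ell_i+4\ell_j+2\psi_{ij}+6\psi_{ji}$.

\begin{theorem}\label{thm:curves}
For every $g\geq2$, the class $[\oM_g^2]\in A^3(\oM_g)$ is tautological. It is given explicitly by Theorem \ref{thm:main}, equation \eqref{eq:pushgraph} and Proposition \ref{prop:push}. Its restriction to curves of compact type is
\begin{align*}
N_g^-\Big(\frac5{64}\lambda_1^3-\frac7{16}\lambda_3\Big)&-\frac1{32}\{{+}{-}\mid\ell_1\widetilde\chi_{12}\}+\frac1{16}\{{-}{-}{-}\mid\widetilde\chi_{23}\}\\
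&+\frac14\{{+}{+}{-}\mid\ell_1\}-\frac12\{{-}{-}{+}{-}\}-\frac1{24}\{\Star\}.
\end{align*}
\end{theorem}

For $g=6$, this gives the class of the locus of stable limits of plane quintics.

\subsection*{Outline of the paper}
\begin{itemize}
\item In Section \ref{sec:sections}, we describe $R\pi_*\cL$ by a skew matrix, expand this matrix at the boundary, and prove the dimension estimates.
\item In Section \ref{sec:principal}, we express $\sP$ on the cone of spin sections.
\item In Section \ref{sec:boundary}, we determine the boundary contributions.
\item In Section \ref{sec:assemble}, we add them up and prove Theorem \ref{thm:main}.
\item In Section \ref{sec:push}, we prove Theorem \ref{thm:curves} and test it in low genus.
\end{itemize}

\section{Spin sections}\label{sec:sections}

\subsection{Moduli spaces of spin curves}\label{sec:moduli}
Let $\oS_{g,n}=\oS_{g,n}^+\sqcup\oS_{g,n}^-$ be the stack of stable $n$-pointed twisted curves $C$, untwisted at the markings, with a faithful line bundle $L$ and an isomorphism $L^{\otimes2}\cong\omega_C$, see \cite{AJ}. It is a smooth proper Deligne--Mumford stack, and its coarse space is Cornalba's compactification \cite{Cor}. The forgetful map $\epsilon\colon\oS_{g,n}^\pm\to\oM_{g,n}$ has degree $N_g^\pm/2$.

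A node is \emph{Neveu--Schwarz} (NS) if it has stabilizer $\mu_2$, and \emph{Ramond} otherwise. Every irreducible component carries an even number of Ramond branches, so separating nodes are NS. Normalizing an NS node gives a possibly disconnected spin curve with two more markings and the same cohomology.

Let $\Gamma$ be a signed graph with a choice of genera. Let $\oS_\Gamma$ be the stack of spin curves with a set of NS nodes and an identification of the resulting signed dual graph with $\Gamma$. The map $\oS_\Gamma\to\oS_g$ is finite and unramified, of degree $|\Aut(\Gamma)|$ onto its image. The map to $\prod_v\oS_{g(v),n(v)}^{\,\mathrm{sign}(v)}$ is \'etale of degree one, because the two gluings of $L$ at an NS node are exchanged by the ghost automorphism of the node. Hence, for classes $\alpha_v$ on the factors,
\begin{equation}\label{eq:pushgraph}
\epsilon_*\Big[\Gamma\ \Big|\ \prod_v\alpha_v\Big]=\sum_{\text{genera}}\zeta_{\Gamma*}\Big(\bigotimes_v\epsilon_*\alpha_v\Big),
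\end{equation}
where $\zeta_\Gamma$ is the gluing map. On $\oS_\Gamma$ the complex $R\pi_*\cL$ is a direct sum over the vertices, so $\theta$ restricts to $\sum_v\theta_v$.

\subsection{Skew matrices and sewing}
We use a version of Mumford's construction \cite{Mum71}. Fix a point $(C,L)$ with $h^0(L)=k$, called the \emph{centre}, and work in a small analytic chart around it. Choose a divisor $D=y_1+\dots+y_k$ of distinct smooth unmarked points with $H^0(L(-D))=0$. Extend the $y_i$ to sections, and choose fibre coordinates $z_i$ along them and frames $\sqrt{dz_i}$ of $\cL$.

We have $\chi(L)=0$ and $H^1(L(D))=0$. So $\pi_*\cL(D)$ is locally free of rank $k$, and its fibre at the centre is $H^0(L)$. It therefore has a unique basis $s_1,\dots,s_k$ with expansions
\[
s_j=\big(A_{ij}z_i^{-1}+\delta_{ij}+O(z_i)\big)\sqrt{dz_i}\quad\text{at }y_i.
\]
The complex $R\pi_*\cL=[\pi_*\cL(D)\to\pi_*(\cL(D)|_D)]$ is represented by the matrix $A$, which vanishes at the centre. The residue theorem for $s_is_j$ gives $A_{ij}+A_{ji}=0$.

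Now consider an NS node with branches $x,x'$ and smoothing parameter $\tau$. We may assume that the chart is the product of $\{\tau=0\}$ with a disc, and that the family is obtained by plumbing:
\[
zz'=-\tau^2,\qquad\sqrt{dz'}=\tau z^{-1}\sqrt{dz}.
\]
Here $z,z'$ are coordinates at $x,x'$, and the $y_i,z_i$ do not depend on $\tau$. Several nodes can be plumbed simultaneously. Expand a section $s$ on the two sides of the neck as $\sum_mc_m(s)z^m\sqrt{dz}$ and $\sum_mc'_m(s)z'^m\sqrt{dz'}$. The gluing condition reads
\begin{equation}\label{eq:glue}
c_{-m-1}=(-1)^m\tau^{2m+1}c'_m,\qquad c'_{-m-1}=-(-1)^m\tau^{2m+1}c_m\qquad(m\geq0).
\end{equation}
A superscript $0$ denotes the value at $\tau=0$. Expansions of the following kind are classical for Szeg\H{o} kernels, see \cite{TZ}.

\begin{lemma}[Sewing]\label{lem:sew}\leavevmode
\begin{enumerate}
\item[(i)] We have
\[
A_{ij}=A^0_{ij}-\sum_{m\geq0}(-1)^m\tau^{2m+1}\big(c_m(s_i^0)c'_m(s_j)-c'_m(s_i^0)c_m(s_j)\big).
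\]
\item[(ii)] If the node is separating, with $y_i$ on the side of $x$ and $y_j$ on the side of $x'$, then
\[
A_{ij}=-\tau\big(c_0(s_i^0)c'_0(s_j)-\tau^2c_1(s_i^0)c'_1(s_j)+O(\tau^4)\big).
\]
\item[(iii)] Suppose that the node is separating and that the side of $x$ is a smooth curve $C_0$ with $h^0(C_0,L)=0$. Let $S_x\in H^0(C_0,L(x))$ be the section with polar part $z^{-1}\sqrt{dz}$. Then $s_j=\tau c'_0(s_j^0)S_x+O(\tau^2)$ on $C_0$, away from the neck.
\item[(iv)] Let $C_0$ be a smooth component with $h^0(C_0,L)=0$, all of whose nodes are separating. Let two of them have parameters $\tau,\tilde\tau$, branches $x,\tilde x$ on $C_0$, and opposite branches $x',\tilde x'$. If $y_i$ lies beyond $x$ and $y_j$ lies beyond $\tilde x$, then $A_{ij}=\tau\tilde\tau f$, where $f=\pm s_i(x')S_x(\tilde x)s_j(\tilde x')$ at the centre.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the residue theorem to $s_i^0s_j$ on the complement of two discs around $x$ and $x'$. The points of $D$ contribute $A_{ij}-A_{ij}^0$. The two circles contribute
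\[
\sum_{m\geq0}\big(c_m(s_i^0)c_{-m-1}(s_j)+c'_m(s_i^0)c'_{-m-1}(s_j)\big).
\]
Together with \eqref{eq:glue}, this gives (i). If the node is separating, each $s_i^0$ is supported on the side containing $y_i$, and (ii) follows.

In (iii), the section $s_j^0$ vanishes on $C_0$. By \eqref{eq:glue}, the derivative $\partial_\tau s_j|_{\tau=0}$ extends meromorphically to $C_0$ with polar part $c'_0(s_j^0)z^{-1}\sqrt{dz}$. It therefore equals $c_0'(s_j^0)S_x$.

In (iv), the entry $A_{ij}$ is divisible by $\tau$ and by $\tilde\tau$ because of (ii). To evaluate $f$, normalize the other nodes of $C_0$, apply (ii) to $\tilde\tau$, and then apply (iii) to $\tau$.
\end{proof}

\subsection{Wronskians}
Let $W\subset\oS_{g,n}$ be an irreducible substack with general point $(C,L)$. We use the following notation throughout.
\begin{itemize}
\item $e$ is the number of nodes of $C$.
\item $c\coloneqq\codim W-e$ is the codimension of $W$ in its equisingular stratum.
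\item $k_v$ is the rank of the restriction of $H^0(C,L)$ to the irreducible component $C_v$.
\end{itemize}
For smooth unpointed curves, the next computation goes back to \cite{Tei87,Nag}.

\begin{lemma}\label{lem:wr}\leavevmode
\begin{enumerate}
\item[(i)] We have $c\geq2k_v-3$ for all $v$. If $k_v=k_w=2$ and the two restriction maps have different kernels, then $c\geq2$.
\item[(ii)] At a smooth spin curve with $h^0\in\{2,3\}$, the differentials $dA_{ij}$ with $i<j$ are linearly independent.
\item[(iii)] The locus $\{h^0(L(-x))\geq2\}$ has codimension at least $3$ in $\cS_{g,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be zero or a marked point. Take $s\in H^0(L(-B))$ and $t\in H^0(L(B))$. The Wronskian $\Wr(s,t)=t\,ds-s\,dt$ is a quadratic differential on the normalization, with at most simple poles at the special points. It is thus a cotangent vector to the equisingular stratum.

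Represent a tangent vector to the stratum by a Beltrami form $\mu$ supported away from the special points. The obstruction to extending $s$ is the class of $\mu\,\partial s+\frac12(\partial\mu)s$ in $H^1(L(-B))=H^0(L(B))^\vee$. By integration by parts, its pairing with $t$ is $\frac12\int\mu\Wr(s,t)$. So $\Wr(s,t)$ annihilates every direction in which $s$ extends. At a general point of $W$ all sections extend along $W$. Hence $c$ is at least the dimension of the span of the Wronskians.

On an irreducible curve, two independent sections have a non-zero Wronskian. On a $k$-dimensional space $V$ of sections, the kernel of $\Wr$ in $\PP(\wedge^2V)$ therefore misses the Grassmannian, which has dimension $2k-4$. So $\Wr$ has rank at least $2k-3$, which proves the first part of (i). If $k_v=2$, the Wronskian on $C_v$ is a fixed quadratic differential times a linear form on $\wedge^2H^0(C,L)$, and this form determines the kernel of the restriction. Different kernels give independent forms, which proves the second part.

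All sections extend in a direction annihilated by $dA$. Since $2k-3=\binom k2$ for $k=2,3$, we obtain (ii).

For (iii), take independent $s_1,s_2\in H^0(L(-x))$. By Riemann--Roch there is a third independent section $s_3\in H^0(L(x))$. The three Wronskians $\Wr(s_i,s_j)$ are independent and of the form considered above.
\end{proof}

\begin{corollary}\label{cor:codim}
In $\oS_{g,n}$, the locus $\{h^0\geq3\}$ has codimension at least $2$, and the locus $\{h^0\geq5\}$ has codimension at least $4$.
\end{corollary}

\begin{proof}
We have $h^0\leq\sum_vk_v$, and there are at most $e+1$ components. If $e+c\leq1$, Lemma \ref{lem:wr}(i) gives $h^0\leq2$.

Suppose that $e+c\leq3$. For $e=0$ we get $h^0\leq3$. For $e=1,2$ all $k_v$ are at most $2$, and for $e=3$ they are at most $1$. This gives $h^0\leq4$, except possibly for a chain of three components. There $H^0$ is a direct sum and $c\leq1$, so at most one $k_v$ equals $2$. Again $h^0\leq4$.
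\end{proof}

\begin{remark}\label{rem:general}
Moving the branches of NS nodes does not change $H^0(C,L)$. Suppose that $c=0$, or that $c=1$ and some $k_v$ equals $2$. Then these branches are in general position on their components. In the second case this holds because moving them would otherwise give a locus with $c=0$ and $k_v=2$.
\end{remark}

\begin{lemma}\label{lem:strata}\leavevmode
\begin{enumerate}
\item[(i)] The section of a general smooth odd spin curve has simple zeros.
\item[(ii)] If $(C,x,y)\in\cM_{h,2}$ is general and $L^{\otimes2}\cong\omega_C(x+y)$, then $H^0(L(-x-y))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Holomorphic differentials of genus $h$ with $m$ distinct zeros depend, up to scale, on $2h-2+m$ parameters \cite{KZ}. The square of a section with a multiple zero has $m\leq h-2$, which gives at most $3h-4$ parameters. The square of a section of $L(-x-y)$ is holomorphic and has $m\leq h$ zeros, among them $x$ and $y$. This gives at most $3h-2$ parameters.
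\end{proof}

\subsection{Two divisors}
Let $\nu\in A^1(\oS_{h,n}^+)$ be the class of the closure $\oS^1_{h,n}$ of the theta-null divisor. Let $\sigma\in A^1(\oS_{h,1}^-)$ be the class of the closure of the locus of smooth curves on which a non-zero section vanishes at the marking. These classes were computed in \cite{Far} and \cite{FV}. We include a proof in our normalization.

\begin{lemma}\label{lem:div}
We have
\[
\nu=\theta-\Delta^{--},\qquad\sigma=\theta+\tfrac12\psi-\Delta^{+-}.
\]
Here $\Delta^{--}$ is the reduced divisor of curves with a separating node whose two sides are odd. Likewise, $\Delta^{+-}$ is the reduced divisor of curves with a separating node whose marked side is even.
\end{lemma}

\begin{proof}
The divisor defined locally by $\det A$ has class $2\theta$, so the one defined by $\Pf A$ has class $\theta$. It is reduced in the interior by Lemma \ref{lem:wr}(i) and (ii). By Lemma \ref{lem:wr}(i), the only boundary divisors that it contains are the components of $\Delta^{--}$. Their multiplicity is one by Lemma \ref{lem:sew}(ii).

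For $\sigma$, Corollary \ref{cor:codim} allows us to restrict to $\{h^0=1\}$. There $\pi_*\cL$ is a line bundle dual to $R^1\pi_*\cL$, so it has class $-\theta$. Evaluation at the marking therefore vanishes on a divisor of class $\theta+\frac12\psi$. This divisor is reduced in the interior by Lemma \ref{lem:strata}(i). Its boundary part is $\Delta^{+-}$, with multiplicity one by Lemma \ref{lem:sew}(iii).
\end{proof}

\section{Principal term}\label{sec:principal}

Let $U\subset\oS_g^-$ be the open substack $\{h^0\leq3\}$. By Corollary \ref{cor:codim} we have $A^3(U)=A^3(\oS_g^-)$, so we work over $U$ from now on.

Put $\cF\coloneqq R^1\pi_*\cL$, and let $Z\subset U$ be defined by the second Fitting ideal of $\cF$. Then $Z$ is supported on $\{h^0=3\}$, and its local ideal is
\[
I=(A_{12},A_{13},A_{23}).
\]
The restriction $F\coloneqq\cF|_Z$ is locally free of rank $3$. The cohomology sheaves of $R\pi_*\cL|_Z$ are $F^\vee$ and $F$, so $c_1(F)=\theta$.

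By Serre duality, $\PP(\cF)\coloneqq\operatorname{Proj}\operatorname{Sym}\cF$ parametrizes spin curves with a non-zero section up to scale. Let $\xi\coloneqq c_1(\cO(1))$. Let $\widetilde U\subset\PP(\cF)$ be the closure of the part lying over $U\setminus Z$, and let $b\colon\widetilde U\to U$ be the projection. In a chart centred on $Z$, the section over a point outside $Z$ is
\begin{equation}\label{eq:kernel}
A_{23}s_1-A_{13}s_2+A_{12}s_3.
\end{equation}
Hence $b$ is the blow-up of $Z$. We denote its exceptional Cartier divisor by $E\subset\PP(F)$.

\begin{proposition}\label{prop:principal}
We have $\sP=b_*(\xi^2\cap[E])$ in $A^3(U)$.
\end{proposition}

\begin{proof}
We may compute on a smooth variety that is proper, surjective and generically finite over $\widetilde U$, and then divide by its degree. We keep the same notation for pull-backs.

Near $E$, the matrix $A$ is a local equation of $E$ times a skew matrix of constant rank $2$. Therefore the kernel $\cT$ of $\cF\to\cO(1)$ is a locally free sheaf of rank $2$ on $E$. On $E$ we have an exact sequence
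\[
0\to\cT\to F\to\cO(1)\to0.
\]
By duality, the degree zero cohomology sheaf of the pulled-back complex is $\cF^\vee=\cO(-1)$. Riemann--Roch for the Cartier divisor $i\colon E\hookrightarrow\widetilde U$ (see \cite[Chapter 18]{Ful}) gives
\[
-\ch(R\pi_*\cL)=e^\xi-e^{-\xi}+i_*\Big(\ch(\cT)\,\frac{1-e^{-E}}{E}\Big).
\]
In degree one this says $\theta=\xi+E$, so $c_1(\cT)=\theta-\xi=E$. In degree three it then says
\[
-\ch_3(R\pi_*\cL)=\tfrac13\xi^3+\tfrac13E^3-i_*c_2(\cT).
\]
Adding $\ch_3(R\pi_*\cL)$ to $\frac13\theta^3=\frac13(\xi+E)^3$, we find
\[
\sP=i_*\big(\xi^2+\xi E+c_2(\cT)\big)=i_*\big(\xi^2+c_2(F)\big).
\]
The bundle $F$ is pulled back from $Z$, and $b_*[E]=0$ because $Z$ has codimension at least $2$. So the second summand pushes forward to zero.
\end{proof}

\section{Boundary term}\label{sec:boundary}

A component of $E$ lies in the $\PP^2$-bundle $\PP(F|_W)$ over its image $W$. Thus $W$ has codimension $2$ or $3$. If the codimension is $3$, the component is the whole bundle. It then contributes $m[W]$ to Proposition \ref{prop:principal}, where $m$ is its multiplicity in $E$.

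\subsection{Local equations}

\begin{proposition}\label{prop:list}
Let $W\subset Z$ be closed and irreducible, of codimension at most $3$ in $U$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $W$ is a component of one of the loci in the table. At its general point, $I$ has the stated form in suitable local coordinates.
\item[(b)] $W$ has codimension $3$, and at its general point one of $A_{12},A_{13},A_{23}$ is a multiple of another.
\end{enumerate}
\[
\begin{array}{c|l|c|c}
\text{locus}&\text{general curve}&\codim&I\\ \hline
\oS_g^2&\text{smooth}&3&(a_1,a_2,a_3)\\
Y_1&{+}{-}\text{, theta-null on the even side}&2&(a,\tau)\\
Y_2&{-}{-}{-}&2&(\tau_1,\tau_2)\\
W_1&\text{as in }Y_1\text{, odd section zero at the node}&3&(a,\tau v,\tau^3)\\
W_2&\Star&3&(\tau_1\tau_2,\tau_1\tau_3,\tau_2\tau_3)\\
W_3&\Ban\text{, theta-null on the even side}&3&(a,\tau_1,\tau_2)\\
W_4&\Tri&3&(\tau_1,\tau_2,\tau_3)
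\end{array}
\]
\end{proposition}

\begin{proof}
Call a separating node \emph{good} if each side has a section that does not vanish at its branch. The two sides then have $h^0=2$ and $h^0=1$. Number the points so that $y_3$ is on the second side. By Lemma \ref{lem:sew}(ii), the entries $A_{13}$ and $A_{23}$ are divisible by $\tau$, and one of them is $\tau$ times a unit. So one is a multiple of the other, and $I=(A_{12},\tau)$. In particular, if $W$ has codimension $3$ and there is a good node, we are in case (b).

We now go through the possibilities with $e+c\leq3$, using Lemma \ref{lem:wr}(i) and Remark \ref{rem:general} throughout.

\smallskip\noindent\textbf{Case $e=0$.} Here $W$ is a component of $\oS_g^2$, and Lemma \ref{lem:wr}(ii) gives the ideal.

\smallskip\noindent\textbf{Case $e=1$.} Since $k_v\leq2$, there are two components, with $(k_v)=(2,1)$. By Lemma \ref{lem:wr}(ii), the function $a=A_{12}$ has non-zero differential along $\{\tau=0\}$. By Lemma \ref{lem:wr}(iii), the node is not a base point of the pencil. If the odd section does not vanish at the node, then the node is good. This gives $Y_1$ for $c=1$ and (b) for $c=2$.

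Otherwise $W$ is a component of $W_1$. The branch on the even side is then general, so the matrix $(c_m(s_i^0))_{m=0,1;\,i=1,2}$ is invertible. Put $v\coloneqq c'_0(s_3)$. By Lemma \ref{lem:strata}(i), the function $c'_1(s_3)$ is a unit. In particular $v$ varies to first order when the odd branch moves, so $a,v,\tau$ are part of a coordinate system. Lemma \ref{lem:sew}(ii) now gives
\[
(A_{13},A_{23})=\tau\cdot\big(v+O(\tau^4),\ \tau^2c'_1(s_3)+O(\tau^4)\big)=(\tau v,\tau^3).
\]

\smallskip\noindent\textbf{Case $e=2$, three components.} The curve is a chain. Suppose first that $(k_v)=(1,1,1)$. The vanishing of the section at any two of the four branches is a condition of codimension two. Since $c\leq1$, one of the nodes is good. This gives (b) for $c=1$. For $c=0$ both nodes are good, and Lemma \ref{lem:sew}(ii) gives the ideal of $Y_2$.

Otherwise $(k_v)$ is a permutation of $(2,1,0)$, and $c=1$. If the two components with sections are adjacent, the node between them is good. If not, we have $(k_v)=(2,0,1)$. By Lemma \ref{lem:sew}(iv), the entries $A_{13}$ and $A_{23}$ are then divisible by $\tau_1\tau_2$, and one of the quotients is a unit. In both cases we obtain (b).

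\smallskip\noindent\textbf{Case $e=2$, at most two components.} Since $h^0=3$ and $c\leq1$, there are exactly two components. The values $(k_v)=(2,2)$ are excluded, because the two kernels would be distinct lines. So $(k_v)=(2,1)$ and $c=1$, and $H^0(C,L)$ is the direct sum of its two restrictions. If there is a separating node, it is good.

Otherwise the components meet twice, and the two nodes have the same type. If they were Ramond, all sections would vanish at both nodes. Lemma \ref{lem:strata}(ii), applied to each component, would then give $c\geq2$. So they are NS, and $W$ is a component of $W_3$. For $i=1,2$, the entry $A_{i3}$ lies in $(\tau_1,\tau_2)$. By Lemma \ref{lem:sew}(i), its linear term is
\[
-s_i(x_1)s_3(x_1')\,\tau_1-s_i(x_2)s_3(x_2')\,\tau_2.
\]
The branches are general, so these two linear forms are independent. Thus $I=(a,\tau_1,\tau_2)$ with $a=A_{12}$.

\smallskip\noindent\textbf{Case $e=3$.} Now $c=0$ and $k_v\leq1$, so there are three or four components. If there are three, each supports a section, and any separating node is good. If no node is separating, the curve is a triangle, and its nodes are NS by Lemma \ref{lem:strata}(ii). Each $A_{ij}$ then lies in $(\tau_1,\tau_2,\tau_3)$. By Lemma \ref{lem:sew}(i), its linear term is a non-zero multiple of the parameter of the edge $ij$. This is $W_4$.

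If there are four components, the curve is a tree with three odd vertices and one even vertex. An edge between two odd vertices is good. If there is no such edge, the graph is $\Star$. Lemma \ref{lem:sew}(iv) then shows that $A_{ij}$ is $\tau_i\tau_j$ times a unit. This is $W_2$.
\end{proof}

\subsection{Contributions in codimension three}

\begin{lemma}\label{lem:three}
The components of $E$ whose image has codimension $3$ contribute
\[
[\oS_g^2]+3\,[{+}{-}\mid\nu_1\sigma_2]+\tfrac13[\Star]+\tfrac12[\Ban\mid\nu_1]+\tfrac16[\Tri]
\]
to $b_*(\xi^2\cap[E])$.
\end{lemma}

\begin{proof}
In case (b) of Proposition \ref{prop:list}, the general fibre of $b$ over $W$ lies in a line. So $W$ is not the image of a component of $E$. At general points of $\oS_g^2$, $W_3$ and $W_4$, the scheme $Z$ is smooth, and the multiplicity is $1$.

Over $W_1$, the chart of the blow-up on which $\tau^3$ generates $I$ has transverse coordinates $\tau$, $a/\tau^3$ and $v/\tau^2$. There $E=\{\tau^3=0\}$, so the multiplicity is $3$.

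Over $W_2$, consider the open set on which each of the three monomials generates $I$. It has transverse coordinates $\tau_1$, $\tau_2/\tau_1$ and $\tau_3/\tau_1$, the last two being invertible. There $E=\{\tau_1^2=0\}$, so the multiplicity is $2$.

Finally, the graphs $\Star$, $\Ban$ and $\Tri$ have $6$, $2$ and $6$ automorphisms. Hence
\[
[W_1]=[{+}{-}\mid\nu_1\sigma_2],\quad[W_2]=\tfrac16[\Star],\quad[W_3]=\tfrac12[\Ban\mid\nu_1],\quad[W_4]=\tfrac16[\Tri].\qedhere
\]
\end{proof}

\subsection{Contributions in codimension two}

\begin{lemma}\label{lem:two}
The components of $E$ whose image has codimension $2$ contribute
\[
\big[{+}{-}\mid\nu_1(\theta_1+\theta_2+\tfrac12\psi_{12})\big]-[{+}{+}{-}\mid\nu_1]+[{-}{-}{-}\mid\theta_1]
\]
to $b_*(\xi^2\cap[E])$.
\end{lemma}

\begin{proof}
The scheme $Z$ is smooth at a general point of $Y_1$ or $Y_2$. So each component of these loci is dominated by a unique component of $E$, which has multiplicity one. At such a point there is a good node. By \eqref{eq:kernel} and Lemma \ref{lem:sew}(ii), the fibre of $E$ is the line spanned by $s_3$ and $s_2(x)s_1-s_1(x)s_2$, where $x$ is the branch on the even side. This is the line of sections vanishing at $x$.

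\smallskip\noindent\textbf{The locus $Y_2$.} Over the part of the stratum ${-}{-}{-}$ lying in $U$, we have $F=F_1\oplus F_2\oplus F_3$ with $c_1(F_i)=\theta_i$. At a general point, the sections vanishing at $x$ are those which vanish on the middle component. So the component of $E$ is the image of $\PP(F_1\oplus F_3)$. Its contribution is
\[
\tfrac12[{-}{-}{-}\mid\theta_1+\theta_3]=[{-}{-}{-}\mid\theta_1].
\]

\smallskip\noindent\textbf{The locus $Y_1$.} Inside the strata ${+}{-}$ over $U$, let $\cY$ be the divisor on which the even side lies in the closure of the theta-null divisor. The map $\cY\to Y_1$ is finite and birational. Evaluation at $x$ defines a Cartier divisor of class $\xi+\frac12\psi_{12}$ on $\PP(F|_\cY)$. Its intersection with $\xi^2$ pushes forward to
\[
c_1(F)+\tfrac12\psi_{12}=\theta_1+\theta_2+\tfrac12\psi_{12}
\]
on $\cY$. The horizontal part of this divisor maps birationally onto the components of $E$ under consideration. It remains to subtract the vertical part.

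The vertical part lies over the prime divisors of $\cY$ along which all sections vanish at $x$. The image of such a divisor has codimension $3$, so its general curve appears in the proof of Proposition \ref{prop:list}. We examine the possibilities.
\begin{itemize}
\item Curves with one node are excluded by Lemma \ref{lem:wr}(iii).
\item Consider a chain of three odd components. By Lemma \ref{lem:sew}(ii), its even side can lie in the closure of the theta-null divisor only if the section vanishes at one of the two branches of the node of that side. Vanishing at $x$ is a further condition, so $c\geq2$. This is excluded as well.
\item In all other cases the branches are general, so $x$ lies on a component with $k_v=0$. If the curve is a tree with four components, then by Lemma \ref{lem:sew}(ii) and (iv) the Pfaffian of the even side is a unit times a monomial in the smoothing parameters. Such a curve does not lie in $\cY$.
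\end{itemize}
Only the chains with $(k_v)=(2,0,1)$ and with $x$ on the middle component remain. Let $\tau$ be the parameter of the node of the even side. Near a general such chain, $\cY$ is cut out by $A_{12}$. By Lemma \ref{lem:wr}(ii), it is smooth and transverse to $\{\tau=0\}$. By Lemma \ref{lem:sew}(iii), evaluation at $x$ vanishes to order exactly one in $\tau$. The vertical part therefore contributes $[{+}{+}{-}\mid\nu_1]$.
\end{proof}

\section{Assembling the formula}\label{sec:assemble}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:principal} and Lemmas \ref{lem:three} and \ref{lem:two} give
\begin{align*}
\sP=[\oS_g^2]&+\big[{+}{-}\mid\nu_1(\theta_1+\theta_2+\tfrac12\psi_{12}+3\sigma_2)\big]-[{+}{+}{-}\mid\nu_1]+[{-}{-}{-}\mid\theta_1]\\
&+\tfrac13[\Star]+\tfrac12[\Ban\mid\nu_1]+\tfrac16[\Tri].
\end{align*}
We substitute the formula for $\sigma_2$ from Lemma \ref{lem:div}. The divisor $\Delta^{+-}$ on the second vertex turns the chain ${+}{-}$ into ${+}{+}{-}$. Hence
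\begin{equation}\label{eq:geometric}
\begin{aligned}
\sP=[\oS_g^2]&+[{+}{-}\mid\nu_1\chi_{12}]-4\,[{+}{+}{-}\mid\nu_1]+[{-}{-}{-}\mid\theta_1]\\
&+\tfrac13[\Star]+\tfrac12[\Ban\mid\nu_1]+\tfrac16[\Tri].
\end{aligned}
\end{equation}
Next we substitute $\nu_1=\theta_1-\Delta^{--}$. The divisor $\Delta^{--}$ splits the first vertex into two odd vertices. In the graph $\Ban$, the two branches may end up on the same vertex or on different ones. Since $\theta$ is additive, we obtain
\begin{align*}
[{+}{-}\mid\nu_1\chi_{12}]&=[{+}{-}\mid\theta_1\chi_{12}]-[{-}{-}{-}\mid\theta_1+\chi_{23}],\\
[{+}{+}{-}\mid\nu_1]&=[{+}{+}{-}\mid\theta_1]-[{-}{-}{+}{-}],\\
[\Ban\mid\nu_1]&=[\Ban\mid\theta_1]-[\Kite]-[\Tri].
\end{align*}
Inserting these into \eqref{eq:geometric} proves the theorem.
\end{proof}

\section{Push-forward to the moduli space of curves}\label{sec:push}

Let $\EE$ be the Hodge bundle. For odd $k$, let $\beta_k$ be half the push-forward of $(\psi^k+\psi'^k)/(\psi+\psi')$ from the stack of spin curves with a chosen branch of a Ramond node. Thus $\beta_1$ is the Ramond boundary divisor.

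Chiodo's formula \cite{Chi} for $\ch_k(R\pi_*\cL)$ has the same shape as Mumford's formula \cite{Mum83} for $\ch_k(\EE)$. The Bernoulli number $B_{k+1}$ is replaced by $B_{k+1}(\frac12)=(2^{-k}-1)B_{k+1}$ in every term except those of the Ramond nodes. Therefore
\[
\ch_k(R\pi_*\cL)=(2^{-k}-1)\ch_k(\EE)+(2-2^{-k})\frac{B_{k+1}}{(k+1)!}\,\beta_k.
\]
In particular,
\begin{equation}\label{eq:chiodo}
\theta=\frac{\lambda_1}4-\frac{\beta_1}{16},\qquad\sP=\frac13\theta^3-\frac78\ch_3(\EE)-\frac{\beta_3}{384}.
\end{equation}

Call a stable graph \emph{Eulerian} if every vertex carries an even number of half-edges other than legs. This includes the graph without edges.

\begin{proposition}\label{prop:push}
For $\epsilon\colon\oS_{h,n}^\pm\to\oM_{h,n}$ we have
\[
\epsilon_*e^{t\theta}=e^{t\lambda_1/4}\Bigg(\pm2^{h-2}+\sum_{\Gamma\ \mathrm{Eulerian}}\frac{2^{2h-2-h^1(\Gamma)}}{|\Aut(\Gamma)|}\,\zeta_{\Gamma*}\prod_{\mathrm{edges}}\frac{1-e^{t(\psi+\psi')/16}}{\psi+\psi'}\Bigg).
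\]
Moreover, $\epsilon_*\beta_3=2^{2h-4}\zeta_{\mathrm{irr}*}(\psi^2-\psi\psi'+\psi'^2)$, where $\zeta_{\mathrm{irr}}\colon\oM_{h-1,n+2}\to\oM_{h,n}$ is the gluing map.
\end{proposition}

\begin{proof}
The divisor $\beta_1$ has normal crossings, and its branches have normal class $-\psi-\psi'$. Hence $e^{-t\beta_1/16}$ is the sum over its strata of the stated products of edge factors, divided by automorphisms.

A stable curve with dual graph $\Gamma$ has a square root of its dualizing sheaf exactly when $\Gamma$ is Eulerian. It then has $2^{2h-h^1(\Gamma)}$ of them, each with automorphism group $\mu_2$. If $\Gamma$ has an edge, half of them have each parity, because changing the gluing at a non-separating node changes the parity \cite{Har}. So the Ramond stratum of $\Gamma$ has degree $2^{2h-2-h^1(\Gamma)}$ over $\oM_\Gamma$. For the graph without edges, the degree is $N_h^\pm/2=2^{2h-2}\pm2^{h-2}$. Both formulas now follow from \eqref{eq:chiodo}.
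\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By \cite{Tei87}, the general curve in every component of $\cM_g^2$ has a single theta characteristic with three sections. Hence
\[
[\oM_g^2]=2\epsilon_*[\oS_g^2].
\]
Equations \eqref{eq:pushgraph} and \eqref{eq:chiodo} and Proposition \ref{prop:push} express the push-forward of every term of Theorem \ref{thm:main} as an explicit tautological class.

On curves of compact type, the classes $\beta_k$ and the last three terms of Theorem \ref{thm:main} vanish. There $\theta_i=\ell_i/4$ and $\chi_{ij}=\widetilde\chi_{ij}/4$. Since $\ch_3(\EE)=\frac12\lambda_3-\frac1{12}\lambda_1^3$, we also get $\sP=\frac5{64}\lambda_1^3-\frac7{16}\lambda_3$. Finally, let $\Gamma$ be a tree with $m$ vertices and let $\alpha$ be pulled back from $\oM_\Gamma$. Then \eqref{eq:pushgraph} gives $2\epsilon_*[\Gamma\mid\alpha]=2^{1-m}\{\Gamma\mid\alpha\}$, and the formula follows.
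\end{proof}

We close with two numerical checks.

\begin{example}[genus $3$]
Here $\oM_3^2$ is empty, so the formula of Theorem \ref{thm:curves} must pair to zero with $\lambda_3$. The relevant Hodge integrals are
\[
\int_{\oM_3}\lambda_3\lambda_1^3=\frac1{725760},\qquad\int_{\oM_{2,1}}\lambda_2\lambda_1\psi_1=\frac1{2880},\qquad\int_{\oM_{1,2}}\lambda_1\psi_1=\int_{\oM_{1,1}}\lambda_1=\frac1{24}.
\]
In units of $24^{-4}$, the six terms contribute $1$, $-3$, $3$, $0$, $0$ and $-1$. Their sum is zero.
\end{example}

\begin{example}[genus $5$]
On $\cM_g$, the formula restricts to
\[
N_g^-\Big(\frac{\kappa_1^3}{331776}+\frac{7\kappa_3}{5760}\Big).
\]
In genus $5$ we have $N_5^-=496$ and $\kappa_1^3=288\kappa_3$, so this equals $\frac{31}{30}\kappa_3$. This is the class of the hyperelliptic locus of $\cM_5$ given in \cite{Fab}.
\end{example}

\end{document}
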